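\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[square,numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\km}{k^-}
\newcommand{\eps}{\varepsilon}
\newcommand{\Trim}{\textsc{Trim}}
\DeclareMathOperator{\bin}{bin}

\title{Computing EFX Allocations by Donating Few Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible goods can always be divided among $n$ agents so that the result is envy-free up to any good (EFX), provided that up to $n-1$ goods are donated. The known algorithms behind this guarantee take pseudo-polynomial time, and their polynomial-time variants achieve only approximate EFX. We ask whether an exact EFX allocation can be computed in polynomial time while the number of donated goods stays independent of the total number $m$ of goods. For additive valuations the answer is yes: we give a deterministic polynomial-time algorithm that donates $n^{\mathcal O(1)}$ goods. If all goods are small, it donates $\mathcal O(n^2)$ goods, nobody envies the donated set, and everybody gets almost her proportional share. For submodular valuations the answer is no: already for two identical agents, every deterministic algorithm with polynomially many value queries has to donate $\Omega(m/\log m)$ goods.
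\end{abstract}

\section{Introduction}

Mirela has to divide her late uncle's forty thousand stamps among five heirs. The heirs accept some envy, but only if it disappears whenever a single stamp, no matter which, is taken out of the envied album. A museum will gladly take a few leftover stamps. Mirela has read that four leftovers always suffice, so she starts the procedure from the proof. An heir returns his album in exchange for a marginally better one. His old stamps tempt a second heir, whose old stamps tempt the first heir again. Every exchange makes somebody happier, so the procedure will end, but Mirela cannot tell when. She would happily send more stamps to the museum if that let her finish, as long as their number does not grow with the collection.

The heirs ask for \emph{envy-freeness up to any good} (EFX), and the procedure is that of Chaudhury et al.~\cite{CKMS21}. Its analysis bounds the number of exchanges by the number of utility levels, which can be exponential in the input size. The usual remedy is to ignore tiny improvements, but this gives up exactness. We study the other remedy, which is to keep EFX exact and to donate somewhat more.

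Our starting point is an idea that Boehmer et al.~\cite{BBHKL22} use to remove envy from a given allocation. They repeatedly shrink an envied bundle. Since the agents' options only get worse, no bundle ever comes back, and the number of steps does not depend on the size of the utilities. Shrinking alone may give away most of the goods. We show how to prepare the bundles so that it stops after a few donations.

\subsection{Related Work}

EFX was introduced by Caragiannis et al.~\cite{CKMPSW19}. Complete EFX allocations need not exist for submodular valuations~\cite{AMM26}, and their existence for an arbitrary number of additive agents is open. Caragiannis et al.~\cite{CGH19} obtained exact EFX by trimming and reassigning given bundles. They bound the loss in Nash welfare, not the number of donated goods. Chaudhury et al.~\cite{CKMS21} showed for all monotone valuations that it suffices to donate an unenvied set of at most $n-1$ goods. Berger et al.~\cite{BCFF22} and Mahara~\cite{Mah24} reduced this number to $n-2$. These proofs rest on potential functions for which no polynomial bound is known, and recent work still calls the pseudo-polynomial algorithm as a subroutine~\cite{LKM26}.

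In polynomial time, one can compute $(1-\eps)$-EFX allocations with few donated goods~\cite{CKMS21}, for additive valuations even with a number sublinear in $n$~\cite{CGMMM21,AACGMM25}. Exact polynomial-time algorithms exist for special cases, such as two additive agents~\cite{PR20} or identical cancelable valuations~\cite{AACMS26}. For two identical submodular agents, finding a \emph{complete} EFX allocation takes exponentially many queries~\cite{PR20} and is PLS-complete~\cite{GHH23}. These lower bounds do not cover donations: in the instances of~\cite{PR20}, donating a single good makes the problem trivial.

Several of our tools come from elsewhere. Our trimming procedure is a simple form of the one in~\cite{CGH19}. Eliminating envy by payments is due to Halpern and Shah~\cite{HS19}; see also~\cite{BDNSV20} for bounds on the payments. That different valuations allow strict preferences is a classical theme in cake cutting~\cite{Bar96}. The cake-cutting protocols of Psomas~\cite{Pso26} and Aziz~\cite{Azi26} protect bundles from trimming by buffers, and Aziz analyzes this by counting the owners on either side of a missing level. Lemmas~\ref{lem:pay} and~\ref{lem:team} use counting arguments of the same kind.

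\subsection{Our Contributions}

\begin{table}[t]
\caption{Number of donated goods in algorithms for EFX with $n$ agents and $m$ goods.}
\label{tab:results}
\begin{center}
\begin{tabular}{l|l|l|l|l}
Valuations & Fairness & Time & Donated goods & Source\\ \midrule
monotone & EFX & pseudo-polynomial & $n-2$ & \cite{CKMS21,Mah24}\\
additive & $(1-\eps)$-EFX & polynomial & $o(n)$ & \cite{CGMMM21,AACGMM25}\\ \midrule
additive & EFX & polynomial & $\mathcal O(n^{22}\log n)$ & Th.~\ref{thm:main}\\
additive, small goods & EFX & polynomial & $18n^2$ & Th.~\ref{thm:small}\\
submodular, $n=2$ & EFX & polynomial & $\Omega(m/\log m)$ needed & Th.~\ref{thm:hard}
\end{tabular}
\end{center}
\end{table}

We determine, for additive and for submodular valuations, whether a deterministic polynomial-time algorithm for exact EFX can keep the number of donated goods independent of $m$. Table~\ref{tab:results} gives an overview, and we point out three results.
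\begin{itemize}
\item For additive valuations, $\mathcal O(n^{22}\log n)$ donations suffice (Theorem~\ref{thm:main}). The running time is polynomial in $n$, $m$, and the binary encoding length of the utilities. To the best of our knowledge, no polynomial-time algorithm for general additive valuations was known to achieve any bound that depends on $n$ alone.
\item If no good is worth more than a certain inverse-polynomial fraction of an agent's total value, then $18n^2$ donations suffice. In this case nobody envies the donated set, and the allocation is almost proportional (Theorem~\ref{thm:small}).
\item For two identical submodular agents, donating at most $\km$ goods requires $2^{\Omega(m/(\km+1))}$ value queries (Theorem~\ref{thm:hard}). So in its full generality, the theorem of Chaudhury et al.\ has no deterministic polynomial-time version, even if $n-1$ is replaced by an arbitrary function of $n$.
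\end{itemize}
Theorem~\ref{thm:main} does not reach the existential bound $n-2$, and it limits only the number of donated goods, not their value. We have not tried to optimize its exponent.

\section{Preliminaries}

\paragraph{Resource Allocation.}
There is a set $A=[n]$ of $n\ge2$ \emph{agents} and a set $R$ of $m$ \emph{goods}. Agent $i$ has a monotone \emph{valuation} $u_i\colon 2^R\to\mathbb R_{\ge0}$ with $u_i(\emptyset)=0$. It is \emph{additive} if $u_i(S)=\sum_{g\in S}u_i(g)$ for all $S$. It is \emph{submodular} if the marginal value of a good never increases when the set it is added to grows. Additive valuations are given as rational numbers in binary. Other valuations are accessed by \emph{value queries}, which return $u_i(S)$ for a chosen set $S$. We extend all functions on goods additively to sets and linearly to fractional bundles, and we write $S-g$ for $S\setminus\{g\}$.

\paragraph{EFX by Donating Goods.}
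An \emph{allocation} $\pi$ gives pairwise disjoint bundles $\pi(i)\subseteq R$ to the agents. Goods in no bundle are \emph{donated}. The allocation is \emph{EFX} if
\[
u_i(\pi(i))\ge u_i(\pi(j)-g)\qquad\text{for all } i,j\in A \text{ and } g\in\pi(j).
\]
This includes goods $g$ that $i$ values as zero. Our task is to compute an EFX allocation that donates at most $\km$ goods, for $\km$ as small as possible.

\paragraph{Auxiliary Results.}
A \emph{linear Fisher market} consists of divisible goods with positive supplies and additive agents with positive budgets. Every agent values some good, and every good is valued by some agent. An \emph{equilibrium} consists of positive prices $p$ and a fractional allocation of the entire supply in which each agent $i$ spends exactly her budget, and only on goods that maximize $u_i(g)/p(g)$. For rational input, a rational equilibrium exists and can be computed in polynomial time~\cite{DPSV08}.

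We also use two simple facts.

\begin{observation}\label{obs:split}
Let a set of goods have weights of at most $\sigma$ each, and let nonnegative targets $z_1,\dots,z_k$ sum to its total weight. Then it can be split into $k$ parts whose weights differ from the targets by at most $\sigma$.
\end{observation}
\begin{proof}
Line up the goods, and end part $j$ as soon as the running weight reaches $z_1+\dots+z_j$.
\end{proof}

Suppose that each of $k$ agents $i$ has a value $V_i(j)$ for each of $k$ pieces $j$. An \emph{assignment} is a bijection $o$ from agents to pieces. It has \emph{envy at most $E$} if $V_i(o(i))\ge V_i(j)-E$ for all $i$ and $j$.

\begin{lemma}\label{lem:pay}
If some assignment has envy at most $E$, then one can compute in polynomial time an assignment $o$ and payments $z_j\ge0$ with $\sum_jz_j\le k^2E/2$ such that $V_i(o(i))+z_{o(i)}\ge V_i(j)+z_j$ for all $i$ and $j$.
\end{lemma}
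\begin{proof}
Let $o$ maximize $\sum_iV_i(o(i))$. Then nonnegative payments satisfying the last inequality exist~\cite{HS19}. Choose them with minimum sum by linear programming, so that the smallest payment is zero.

Suppose that two consecutive payments in sorted order differ by more than $E$, and let $H$ be the set of pieces above this gap. Consider an agent who had a piece of $H$ in the given assignment. With payments, she strictly prefers that piece to every piece outside $H$. Hence these $|H|$ agents receive exactly the pieces of $H$ under $o$, and they still prefer them strictly to all pieces outside $H$. We could then lower all payments in $H$ slightly, contradicting minimality. So all gaps are at most $E$, and the payments sum to at most $Ek(k-1)/2$.
\end{proof}

\section{Additive Valuations}

Throughout this section, we use the parameters
\[
\eps=\frac1{200n^2},\qquad \theta=\frac1{10^6n^{10}},\qquad \eta=n\theta,\qquad h=4\eta^2,\qquad \mu=\frac{\theta}{800n^6},\qquad K=\frac n{\theta^2}=10^{12}n^{21}.
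\]
They satisfy $\mu\ge300n^2h$. An instance has \emph{small goods} if $u_i(R)>0$ and $u_i(g)\le u_i(R)/K$ for all agents $i$ and goods $g$.

We first describe the trimming procedure (Section~\ref{sec:trim}). Next, we show that it can be made to donate few goods in a \emph{team}, that is, a group of agents who nearly agree on the goods they hold (Section~\ref{sec:team}). For small goods, we then divide the agents into teams so that everybody prefers her own bundle to those of other teams by a clear margin (Section~\ref{sec:form}). Finally, we combine these parts and remove the assumption of small goods (Section~\ref{sec:combine}).

\subsection{Trimming}\label{sec:trim}

The procedure \Trim{} receives $k$ agents and $k$ disjoint sets $P_1,\dots,P_k$ of goods, called \emph{pieces}. A piece is either \emph{held} by one agent or \emph{free}. Initially, all pieces are free. As long as some agent $i$ holds no piece, she picks her most valuable option among
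\begin{itemize}
\item the free pieces, and
\item the sets $P_j-g$, where $P_j$ is held and $g\in P_j$.
\end{itemize}
In the second case, $g$ is donated, $P_j$ is replaced by $P_j-g$, and its previous holder loses it. We say that piece $j$ is \emph{trimmed}. In both cases, $i$ now holds the piece she picked.

\begin{lemma}\label{lem:trim}
\Trim{} ends after at most $m+k$ picks. At all times, an agent who holds or is picking a set values it at least as much as $P_j-g$, for every current piece $P_j$ and every $g\in P_j$. In particular, the result is EFX.
\end{lemma}
\begin{proof}
Every pick donates a good or reduces the number of free pieces, and no piece becomes free again. Pieces only shrink. So each set $P_j-g$ is contained in a set that was an option when the agent made her last pick.
\end{proof}

Note that free pieces are never trimmed, and that there is a free piece whenever an agent picks.

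\subsection{Agents Who Nearly Agree}\label{sec:team}

\Trim{} can donate many goods for two reasons. A piece may contain goods that are nearly worthless to the agent who trims it, and the envy may be much larger than the smallest goods. We therefore move all troublesome goods into a single piece, the \emph{dump}, and make the dump slightly worse than the other pieces so that it is never trimmed. We also reduce the envy step by step until it is comparable to the smallest goods outside the dump. In the following lemma, piece $d$ becomes the dump, and it may contain arbitrary extra goods.

\begin{lemma}\label{lem:team}
Let $T$ be a set of $k\le n$ agents and $G$ a set of goods with positive weights $w$ such that
\begin{equation}\label{eq:agree}
(1-\eps)w(g)\le u_i(g)\le w(g)\le h\qquad\text{for all } i\in T,\ g\in G.
\end{equation}
Let $(W_j)_{j\in T}$ be disjoint sets whose union contains $G$, and let $d\in T$ be such that $W_j\subseteq G$ for all $j\ne d$. Assume that $w(W_j\cap G)\ge60n^2h$ and $u_i(W_i)\ge u_i(W_j)-h$ for all $i,j\in T$. Then one can compute in polynomial time an EFX allocation $\pi$ of goods from $\bigcup_jW_j$ to $T$ such that
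\begin{enumerate}
\item[(a)] at most $18nk$ of these goods are donated, all of them from $G$;
\item[(b)] $u_i(\pi(i))\ge u_i(W_i)-70n^2h$ for all $i\in T$;
\item[(c)] every bundle is contained in $W_j\cup X$ for some $j\in T$ and some $X\subseteq G$ with $w(X)\le100n^2h$.
\end{enumerate}
\end{lemma}
\begin{proof}
We modify pieces $P_j$, starting from $P_j=W_j$.

\medskip\noindent\textbf{Step 1: Choosing goods for the corrections.}
Let $\sigma_t=h/2^t$, and let $M(\sigma)$ be the total weight of the goods in $G$ of weight at most $\sigma$. Let $\tau$ be the least integer $t\ge0$ with $M(\sigma_t)<54n^2\sigma_t$. It exists because weights are positive, and $\tau\ge1$ because $M(h)=w(G)\ge60n^2h$. Set
\[
s=\sigma_\tau,\qquad D=\{g\in G: w(g)\le s\},\qquad \Delta=9ns.
\]
Since $s\le h/2$, we have $w(D)<27n^2h$ and $\Delta\le3n^2h$.

For $t=\tau-1,\dots,0$, in this order, we choose pairwise disjoint \emph{batches} $\Lambda_t\subseteq G$ of goods with weights in $(s,\sigma_t]$ such that
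\[
13n^2\sigma_t\le w(\Lambda_t)\le14n^2\sigma_t.
\]
This can be done greedily. The goods with weights in $(s,\sigma_t]$ have total weight more than $54n^2(\sigma_t-s)\ge27n^2\sigma_t$, and the earlier batches use less than $14n^2\sigma_t$ of it. The union $\Lambda$ of the batches satisfies $w(\Lambda)<28n^2h$. As the batches are nonempty, $\tau\le m$.

\medskip\noindent\textbf{Step 2: Filling the dump.}
Let $Y=60n^2h$. From every piece, remove its goods from $\Lambda\cup D$, which weigh less than $55n^2h$. Then remove further goods of $G$ until the weight removed from this piece lies in $[Y,Y+h]$. Let $Q$ be the set of these further goods, and let
\[
z=\frac{w(Q)+w(D)+\Delta}{k}.
\]
The sum $w(Q)+w(D)$ is the total removed weight minus $w(\Lambda)$. Hence $32n^2h\le z\le64n^2h$, and in particular $z\ge w(D)+\Delta$. Put $D$ into piece $d$. Distribute $Q$ by Observation~\ref{obs:split}, with target $z-w(D)-\Delta$ for piece $d$ and target $z$ for every other piece.

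From now on, we pretend that the dump is worth $\Delta$ more than it is. That is, we define
\[
V_i(d)=u_i(P_d)+\Delta\qquad\text{and}\qquad V_i(j)=u_i(P_j)\quad\text{for } j\ne d.
\]
By~\eqref{eq:agree}, for all $i,j\in T$,
\[
z-Y-2h-\eps z\ \le\ V_i(j)-u_i(W_j)\ \le\ z-Y+h+\eps Y.
\]
The two bounds differ by $3h+\eps(z+Y)\le4h$. So, with respect to $V$, giving piece $i$ to agent $i$ has envy at most $5h\le6\sigma_0$.

\medskip\noindent\textbf{Step 3: Reducing the envy.}
For $t=0,\dots,\tau-1$, we add batch $\Lambda_t$ to the pieces and update $V$. Suppose that beforehand some assignment has envy at most $6\sigma_t$. Lemma~\ref{lem:pay} yields an assignment and payments $z_j$ of sum at most $3n^2\sigma_t$. Distribute $\Lambda_t$ by Observation~\ref{obs:split}, with targets
\[
z'_j=z_j+\frac1k\Bigl(w(\Lambda_t)-\sum_l z_l\Bigr)\ \ge\ 10n\sigma_t.
\]
Every agent values the goods added to piece $j$ between $z'_j-\sigma_t-\eps w(\Lambda_t)$ and $z'_j+\sigma_t$. The new assignment therefore has envy at most $2\sigma_t+\eps w(\Lambda_t)\le3\sigma_t=6\sigma_{t+1}$.

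After the last batch, for which $\sigma_{\tau-1}=2s$, the following holds.
\begin{enumerate}
\item[(i)] Some assignment has envy at most $6s$ with respect to $V$. We call the agent assigned to a piece its \emph{owner}.
\item[(ii)] In every piece, the goods of $G$ of weight at most $2s$ have total weight more than $2\Delta$. Indeed, the piece received weight at least $(10n-1)\cdot2s>18ns$ from the last batch.
\item[(iii)] Every piece other than the dump contains only goods of $G$ of weight more than $s$.
\end{enumerate}

\medskip\noindent\textbf{Step 4: Trimming.}
We keep the numbers $V_i(j)$ fixed and run \Trim{} on the pieces with the true valuations. The result is EFX by Lemma~\ref{lem:trim}. For $j\ne d$, let the \emph{loss} $\ell_j$ be the weight donated from piece $j$ so far, and let $\ell_d=\Delta$. As long as the dump has not been trimmed, all agents $a$ and pieces $j$ satisfy
\begin{equation}\label{eq:loss}
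V_a(j)-\ell_j\le u_a(P_j)\le V_a(j)-(1-\eps)\ell_j.
\end{equation}
We claim that whenever a piece $j$ is about to be trimmed, $j\ne d$ and $\ell_j<2\Delta$.

Consider the first pick that violates the claim, made by agent $i$ on piece $j$. If $j=d$, then the dump is held, so all free pieces have loss $0$; let $I=(0,\Delta)$. Otherwise $\ell_j\ge2\Delta$, and all free pieces have loss at most $\Delta$; let $I=(\Delta,2\Delta)$. In both cases, the losses of the free pieces are at most the left end of $I$, and $\ell_j$ is at least its right end. The interval $I$ contains $n$ disjoint open intervals of length $9s$, and it contains the losses of fewer than $n$ pieces. So one of these intervals, say $(\lambda,\lambda+9s)$, contains no loss.

Call a piece \emph{low} if its loss is at most $\lambda$, and \emph{high} otherwise. Piece $j$ is high, and all high pieces are held. Let $a$ be the owner of a low piece $l$. By (ii) and $\lambda\le2\Delta$, this piece still contains a good $g\in G$ with $w(g)\le2s$. By~\eqref{eq:loss},
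\[
u_a(P_l-g)\ge V_a(l)-\lambda-2s.
\]
On the other hand, by~\eqref{eq:loss}, (i), and $\lambda+9s\le2\Delta$, every high piece $j'$ satisfies
\[
u_a(P_{j'})\le V_a(l)+6s-(\lambda+9s)+2\eps\Delta<V_a(l)-\lambda-2s,
\]
because $2\eps\Delta=18n\eps s<s$. By Lemma~\ref{lem:trim}, agent $a$ neither holds a high piece nor picks a subset of one. So agent $i$ and the holders of the high pieces all own high pieces. But these agents are one more than there are high pieces. This contradiction proves the claim.

By the claim and (iii), each piece loses at most $2\Delta/s=18n$ goods, all from $G$, and weight at most $2\Delta+h$. This gives (a).

For (b), the final piece $P_i$ is empty or contains a good of $G$, so EFX gives $u_i(\pi(i))\ge u_i(P_i)-h$. Moreover, $u_i(P_i)\ge u_i(W_i)-(Y+h)-(2\Delta+h)$, and $Y+2\Delta+3h\le70n^2h$. For (c), the goods ever added to a piece weigh at most $z+h+w(\Lambda)\le100n^2h$.
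\end{proof}

\subsection{Forming the Teams}\label{sec:form}

Two agents who disagree on a substantial set of goods can both be given a strict advantage over each other. If they disagree only on an insignificant set, we declare that set \emph{junk} and put them into the same team. The difficulty is that all the junk together is worth more than the advantages, so the agent who receives it has to be charged for it accurately. We charge her in a market. The error of this charge is quadratic in $\theta$, whereas the advantages are linear in $\theta$.

\begin{lemma}\label{lem:form}
For an instance with small goods, one can compute in polynomial time a rescaling of the valuations, a partition of $A$ into teams, a partition $(W_i)_{i\in A}$ of $R$, and a set $J$ contained in a single bundle $W_q$, with the following properties. Here $p(g)=\max_iu_i(g)$.
\begin{enumerate}
\item[(a)] $p(R)=n$, and $p(g)\le\theta^2$ for all goods $g$.
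\item[(b)] $u_i(W_i\setminus J)\ge1-2\eta$ for all agents $i$.
\item[(c)] $u_i(W_i)\ge u_i(W_j)-h$ for all $i$ and $j$. If $i$ and $j$ are in different teams, then even $u_i(W_i)\ge u_i(W_j)+\mu-h$.
\item[(d)] Let $T$ be a team, $g\in W_j\setminus J$ for some $j\in T$, and $w(g)=\max_{i\in T}u_i(g)$. Then $w(g)\ge p(g)/2>0$, and $u_i(g)\ge(1-\eps)w(g)$ for all $i\in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1: The first market.}
Let $J$ initially consist of the goods that nobody values, and give them price zero. For the other goods, compute a market equilibrium with all supplies and budgets equal to one. Rescale each valuation so that the agent's best ratio of value to price is one. Then the price of each good $g$ is $p(g)=\max_iu_i(g)$, and $g$ is bought only by agents who attain this maximum. We have $p(R)=n$. Hence $u_i(R)\le n$ and $p(g)\le n/K=\theta^2$, which is (a).

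\medskip\noindent\textbf{Step 2: Teams and junk.}
Let $\zeta=\eps/(2n)$. Start with singleton teams and the threshold $c=1/2$. For the current $c$ and $J$, define
\[
B_{ij}=\bigl\{g\notin J:\ \max\{u_i(g),u_j(g)\}\ge(c+\eps)p(g)\ \text{ and }\ |u_i(g)-u_j(g)|\ge\zeta p(g)\bigr\}.
\]
As long as there are agents $i,j$ in different teams with $p(B_{ij})<\theta$, we \emph{link} $i$ and $j$, merge their teams, add $B_{ij}$ to $J$, and increase $c$ by $\eps$. This happens at most $n-1$ times. From now on, $c$, $J$, and $B_{ij}$ have their final values. Then $p(J)\le(n-1)\theta$, $c\le1/2+(n-1)\eps$, and $p(B_{ij})\ge\theta$ for all agents $i,j$ in different teams.

Since $c$ was increased after every link, linked agents $i,j$ satisfy
\begin{equation}\label{eq:link}
g\notin J\ \text{ and }\ \max\{u_i(g),u_j(g)\}\ge cp(g)\quad\Longrightarrow\quad|u_i(g)-u_j(g)|<\zeta p(g).
\end{equation}
Call a good $g\notin J$ \emph{suitable} for agent $j$ if $u_j(g)\ge(c+\eps/2)p(g)$. The links form a spanning tree of the team of $j$. Apply~\eqref{eq:link} along this tree, starting at $j$. As $n\zeta=\eps/2$, all team members value a suitable good $g$ at least $cp(g)\ge p(g)/2$. Thus~\eqref{eq:link} applies to every link, and any two members differ on $g$ by less than $\eps p(g)/2\le\eps w(g)$. So (d) holds as long as every agent receives, apart from junk, only suitable goods.

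\medskip\noindent\textbf{Step 3: Creating advantages.}
For every unordered pair $\{i,j\}$ of agents in different teams and every $g\in B_{ij}$, we make the following \emph{offer} to all agents. They may buy the fraction
\[
\alpha_{ij}=\frac{\theta}{n^3p(B_{ij})}\le\frac1{n^3}
\]
of $g$ at the unit price $\max\{u_i(g),u_j(g)\}-\zeta p(g)/2$. An agent accepts if her value for $g$ is at least this unit price. The unit price is at least $(c+\eps/2)p(g)$, so agents accept only suitable goods. There are at most $n^2/2$ pairs, and each offer is accepted at most $n$ times. Hence at most half of each good is sold, and everything sold has total $p$-value at most $\theta/2$.

In addition, an agent $q$ maximizing $u_q(J)$ receives $J$ and pays $u_q(J)$. Let $y_i$ be the fractional bundle that agent $i$ has received so far and $t_i$ her total payment. Then $t_i\le p(y_i)$ and $\sum_ip(y_i)\le\eta$.

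Let $\mu_{ij}=\mu$ if $i$ and $j$ are in different teams, and $\mu_{ij}=0$ otherwise. We claim that
\begin{equation}\label{eq:offers}
u_i(y_i)-t_i\ \ge\ u_i(y_j)-t_j+\mu_{ij}.
\end{equation}
For every offer, the decision of $i$ is at least as good for her as the decision of $j$. The same holds for the junk, by the choice of $q$. Now let $i$ and $j$ be in different teams, and consider an offer made for the pair $\{i,j\}$. Exactly one of the two accepts it, and both their values differ from the unit price by at least $\zeta p(g)/2$. Summed over these offers, $i$ prefers her own decisions by at least
\[
\alpha_{ij}\,\zeta\,p(B_{ij})/2=\frac{\theta\zeta}{2n^3}=\mu.
\]
This proves~\eqref{eq:offers}.

\medskip\noindent\textbf{Step 4: The second market.}
We sell the remaining supply of the goods outside $J$ in a second market, with budgets $b_i=1-t_i$. Every agent values one of these goods, as her bundle in the first market had price $1>p(J)$. Let $x'$ and $p'$ be an equilibrium, and let $\beta_i$ be the best ratio of value to price for agent $i$. Then
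\[
p'(g)=\max_l u_l(g)/\beta_l,\qquad u_i(x'_i)=\beta_ib_i,\qquad u_i(x'_j)\le\beta_ib_j.
\]
We claim that
\begin{equation}\label{eq:beta}
1-\eta\le\beta_i\le\frac1{1-\eta}\qquad\text{for all } i.
\end{equation}

Let $H$ be the set of agents with the largest ratio $\beta_{\max}$. If $i\in H$ buys $g$ in the second market, then $u_l(g)\le u_i(g)\beta_l/\beta_{\max}$ for all $l$. So $u_i(g)=p(g)$, and $u_l(g)<p(g)$ for $l\notin H$. Thus only agents of $H$ bought such goods in the first market, and these goods have total $p$-value at most $|H|$. It follows that
\[
\beta_{\max}(|H|-\eta)\le\sum_{i\in H}u_i(x'_i)\le|H|.
\]

Similarly, let $L$ be the set of agents with the smallest ratio $\beta_{\min}$. If $i\in L$ bought $g\notin J$ in the first market, then $p'(g)=p(g)/\beta_{\min}$, and $u_l(g)/\beta_l<p'(g)$ for $l\notin L$. So only agents of $L$ buy such goods in the second market. The remaining supply of these goods has $p$-value at least $|L|-\eta$. Hence $(|L|-\eta)/\beta_{\min}\le|L|$. The two inequalities prove~\eqref{eq:beta}.

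If agent $i$ buys $g$ in the second market, then
\[
u_i(g)=\beta_ip'(g)\ge\beta_ip(g)/\beta_{\max}\ge(1-\eta)^2p(g)\ge(c+\eps/2)p(g),
\]
so $g$ is suitable for her. Let $x_i=y_i+x'_i$. This is a fractional allocation of all goods. By~\eqref{eq:offers} and~\eqref{eq:beta},
\[
u_i(x_i)-u_i(x_j)\ \ge\ \mu_{ij}+(t_i-t_j)+\beta_i(b_i-b_j)\ =\ \mu_{ij}+(1-\beta_i)(t_i-t_j)\ \ge\ \mu_{ij}-2\eta^2.
\]
Moreover, agent $i$ values the part of $x_i$ outside $J$ at least $\beta_ib_i\ge(1-\eta)^2$.

\medskip\noindent\textbf{Step 5: Rounding.}
Consider the fractional allocations of all goods whose support is contained in that of $x$ and which preserve all $n^2$ values $u_i(x_j)$. They form a nonempty polytope defined by $m+n^2$ equations in nonnegative variables. A vertex has at most $m+n^2$ positive entries, so it splits at most $n^2$ goods. Compute a vertex, and give each split good to an agent with a positive share of it. Let $(W_i)$ be the resulting partition.

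The junk stays with $q$, and all other goods are suitable for their recipients, which gives (d). By (a), each value $u_i(W_j)$ differs from $u_i(x_j)$ by at most $n^2\theta^2=\eta^2$. This gives (b), as $(1-\eta)^2-\eta^2=1-2\eta$, and (c), as $h=4\eta^2$.
\end{proof}

\subsection{Small and Arbitrary Goods}\label{sec:combine}

The changes made inside a team are too small to use up the advantages between teams. So we can treat every team on its own.

\begin{theorem}\label{thm:small}
For additive valuations with small goods, one can compute in polynomial time an EFX allocation $\pi$ that donates at most $18n^2$ goods. No agent prefers the set of donated goods to her bundle, and $u_i(\pi(i))\ge(1-n^{-9})u_i(R)/n$ for all agents $i$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:form}. For each team $T$, apply Lemma~\ref{lem:team} to the bundles $(W_j)_{j\in T}$, with $G=\bigcup_{j\in T}W_j\setminus J$ and the weights $w$ from Lemma~\ref{lem:form}(d). We take $d=q$ if $q\in T$, and any $d\in T$ otherwise. The assumptions hold by Lemma~\ref{lem:form}, since $\theta^2\le h$ and $1-2\eta\ge60n^2h$. The resulting allocation is EFX within every team, and it donates at most $18n^2$ goods in total.

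Consider an agent $i$ and a bundle $S$ of another team. By Lemma~\ref{lem:team}(c), $S\subseteq W_j\cup X$ for a member $j$ of that team, where $u_i(X)\le p(X)\le2w(X)\le200n^2h$. Using Lemma~\ref{lem:team}(b) and Lemma~\ref{lem:form}(c), we get
\[
u_i(\pi(i))-u_i(S)\ \ge\ \mu-h-70n^2h-200n^2h\ >\ 0.
\]
So there is no envy between teams, and $\pi$ is EFX.

Finally, $u_i(\pi(i))\ge1-2\eta-70n^2h\ge1-n^{-9}$, while $u_i(R)\le n$. The donated set is worth at most $18n^2\theta^2<1/2$ to every agent.
\end{proof}

In an arbitrary instance, we remove large goods until only small ones remain. This could go on for a long time if an agent's values decrease geometrically. However, such an agent is soon content with a single good.

\begin{theorem}\label{thm:main}
For additive valuations, an EFX allocation that donates $\mathcal O(n^{22}\log n)$ goods can be computed in polynomial time.
\end{theorem}
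\begin{proof}
We maintain a set $G$ of goods, initially $R$, and a set of \emph{active} agents, initially $A$. Each agent may have one \emph{reserved} good outside $G$. Let $\rho_i$ be the value of agent $i$ for her reserved good, or zero if she has none. As long as at least two agents are active, we apply the first applicable of the following rules.
\begin{enumerate}
\item If an active agent $i$ has $u_i(G)\le\rho_i$, then she becomes inactive.
\item If an active agent $i$ has $u_i(g)>u_i(G)/K$ for some $g\in G$, then $g$ is removed from $G$. If $i$ has no reserved good yet, then $g$ becomes her reserved good.
\end{enumerate}
Let $U$ be the value of $u_i(G)$ just before agent $i$ first triggers the second rule. Afterwards $\rho_i>U/K$. Each time she triggers this rule, $u_i(G)$ is multiplied by less than $1-1/K$. After $\lceil K\ln K\rceil$ times we have $u_i(G)\le U/K<\rho_i$, and she cannot trigger it again. So at most $n\lceil K\ln K\rceil$ goods are removed.

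Each inactive agent receives her reserved good, if she has one. All other removed goods are donated. If one active agent remains, she receives $G$. Otherwise, $n'\ge2$ active agents remain and no rule applies. As $K$ increases with the number of agents, the instance formed by these agents and $G$ has small goods, and we divide $G$ by Theorem~\ref{thm:small}.

The allocation is EFX among the active agents. Inactive agents hold at most one good, so the EFX condition towards them is trivial. They also value their own bundles at least as much as $G$, and hence envy no active agent. At most $n\lceil K\ln K\rceil+18n^2=\mathcal O(n^{22}\log n)$ goods are donated.
\end{proof}

\section{Submodular Valuations}

In contrast to the additive case, donations hardly help for submodular valuations. We replace each good of a hard instance by a block of goods whose majority cannot be donated. We then break ties so that the better bundle cannot afford to hold anything it does not need.

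We reduce from the problem of finding a complete EFX allocation for two agents with the same monotone valuation $v$ on $m_0$ goods. For odd $m_0$, every deterministic algorithm for it makes $\Omega\bigl(\frac1{m_0}\binom{m_0}{(m_0-1)/2}\bigr)=2^{\Omega(m_0)}$ value queries in the worst case~\cite{PR20}. If $v$ is given by a circuit, the problem is PLS-hard~\cite{GHH23}.

\begin{theorem}\label{thm:hard}
Let $\km\ge0$, let $m_0\ge3$ be odd, and let $m=(2\km+1)m_0$. For two agents with identical monotone submodular valuations on $m$ goods, every deterministic algorithm that finds an EFX allocation donating at most $\km$ goods makes $2^{\Omega(m_0)}$ value queries in the worst case.

Moreover, for every fixed $\delta\in(0,1)$ and two agents with identical monotone valuations given by a circuit, finding an EFX allocation that donates at most $m^{1-\delta}$ goods is PLS-hard.
\end{theorem}
\begin{proof}
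Let $v$ be a monotone valuation on $[m_0]$. For each $x\in[m_0]$, we create a \emph{block} of $2\km+1$ goods, and we number all goods from $1$ to $m$. A set $S$ of goods \emph{owns} block $x$ if it contains at least $\km+1$ of its goods. Let $O(S)\subseteq[m_0]$ be the set of blocks that $S$ owns. Disjoint sets own disjoint sets of blocks.

For a set $Z$ of positive integers, let $\bin(Z)=\sum_{z\in Z}2^z$. We order the sets of goods lexicographically by
\[
\bigl(v(O(S)),\ \bin(O(S)),\ \bin(S)\bigr).
\]
This is a strict total order $\prec$, and $S\subsetneq S'$ implies $S\prec S'$. Both agents get a valuation that represents $\prec$.

\medskip\noindent\textbf{Step 1: Recovering a complete allocation.}
Let $S\succ S'$ be the bundles of an EFX allocation that donates at most $\km$ goods. Then $S-g\preceq S'$ for all $g\in S$. Observe that $S'$ owns every block that $S$ does not meet.

Suppose that $O(S)=O(S')$, so both are empty. Then $S$ contains the good with the highest number in $S\cup S'$. If $S$ contained another good $g$, we would have $S-g\succ S'$. So $|S|=1$. But then $S'$ owns a block, a contradiction.

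Hence $S\succ S'$ is decided by the first two coordinates, and therefore $O(S-g)\ne O(S)$ for every $g\in S$. This means that every good of $S$ lies in a block that $S$ owns, and that removing the good loses this block. In particular, $S$ meets no other block, so $O(S')=[m_0]\setminus O(S)$. For $x\in O(S)$, we choose $g\in S$ in block $x$ and obtain
\[
v(O(S)-x)=v(O(S-g))\le v(O(S'))\le v(O(S)).
\]
Thus $(O(S),O(S'))$ is a complete EFX allocation for $v$.

\medskip\noindent\textbf{Step 2: A submodular representation.}
Let $\rho$ be any integer-valued function that represents $\prec$ and has $\rho(\emptyset)=0$. Define $u(S)=1-2^{-\rho(S)}$. This valuation is monotone and represents $\prec$. It is submodular because, for $S\subsetneq S'$ and $g\notin S'$,
\[
u(S\cup\{g\})-u(S)\ge2^{-\rho(S)-1}\ge2^{-\rho(S')}>u(S'\cup\{g\})-u(S').
\]

We construct $\rho$ while simulating the given algorithm. Start with $\rho(\emptyset)=0$ and $\rho(R)=2^{2^m}$. When the algorithm queries a new set $S$, one query to $v$ determines the position of $S$ among the sets that already have a value. We let $\rho(S)$ be the average of the values of its two neighbors. When the algorithm stops, the remaining sets can be given values in the same way. As there are only $2^m$ sets, all values are integers.

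So all answers are consistent with one valuation $u$ as above. By Step~1, we obtain a complete EFX allocation for $v$ with at most two more queries than the algorithm makes. This proves the first statement.

For the second statement, set $\km=(3m_0)^{\lceil1/\delta\rceil}$. Then $m$ is polynomial in $m_0$, and $m\le(\km)^{1+\delta}$, so $m^{1-\delta}\le\km$. Given a circuit for $v$, we can build a circuit that outputs the above triple encoded as one integer. This is a monotone valuation that represents $\prec$, and Step~1, which does not need $m_0$ to be odd, completes the reduction.
\end{proof}

In particular, a deterministic algorithm with polynomially many queries has to donate $\Omega(m/\log m)$ goods on some instances, although a complete EFX allocation exists in all of them~\cite{PR20}.

\section{Conclusion}

We asked whether exact EFX can be computed in polynomial time while donating a number of goods that depends only on the number of agents. For additive valuations, polynomially many donations in $n$ suffice. For submodular valuations, no function of $n$ does, at least for deterministic algorithms.

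The main remaining question is whether the full guarantee of Chaudhury et al., an unenvied set of at most $n-1$ donated goods, can be achieved in polynomial time for additive valuations. Almost all of our donations arise from removing large goods, so a better treatment of these is the natural next step. It would also be interesting to know whether that guarantee is fixed-parameter tractable with respect to $n$, and whether few donations can be combined with a constant fraction of the maximum Nash welfare in polynomial time.

\end{document}
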